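# Unconditional well-posedness of the Maxwell–Klein–Gordon system in $H^s(\mathbb R^3)$ for $s>5/8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that solutions of the Maxwell–Klein–Gordon system on $\mathbb R^{1+3}$ are unique in the natural class $\phi\in C_tH^s$, $A\in C_tH^r$ whenever $s>5/8$ and $r>1/2$. This holds in the Coulomb, Lorenz and temporal gauges, where the previous thresholds for $s$ were about $0.914$, $0.907$ and $1$. In Coulomb gauge we also prove local existence for large data when $s>5/8$.

## 1. Introduction

Let $m\ge0$, $D_\mu=\partial_\mu+iA_\mu$ and $F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha$. With the metric $\mathrm{diag}(-1,1,1,1)$, the system is
$$\partial^\alpha F_{\alpha\beta}=J_\beta:=\operatorname{Im}(\bar\phi D_\beta\phi),\qquad D^\mu D_\mu\phi=m^2\phi. \tag{1}$$
Write $A=(A_1,A_2,A_3)$ and $J=(J_1,J_2,J_3)$.

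Let $\mathcal H^r$ be the space of distributions $B$ whose Fourier transform is a function with $|\xi|\langle\xi\rangle^{r-1}\hat B\in L^2$. It contains $H^r$, and also $\dot H^1$ if $r\le1$. The natural solution class $\mathcal S^{s,r}$ on an interval $[0,T]$ is
$$\phi\in C_tH^s\cap C^1_tH^{s-1},\qquad A_0,A\in C_t\mathcal H^r,\qquad \partial_tA\in C_tH^{r-1}.$$
For $s,r>1/2$, the system makes sense in distributions in this class, by (2) below. The *data* of a solution are $(\phi,\partial_t\phi,A,\partial_tA)(0)$.

### Previous results

Klainerman and Machedon [KM] proved well-posedness at finite energy, $s=1$. At that level, uniqueness in the natural class (*unconditional* uniqueness) is due to Masmoudi and Nakanishi [MN] in Coulomb gauge, Selberg and Tesfahun [ST] in Lorenz gauge, and Pecher [P3] in temporal gauge.

Below the energy norm, the best unconditional results known to me are those of Pecher [P1]:

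- Coulomb gauge: $r=s>(25-\sqrt{313})/8\approx0.9135$.
- Lorenz gauge: $s>s_0\approx0.907$ and $r=2s-1-\varepsilon$.

Well-posedness with uniqueness only in an auxiliary space is known for large data when $s>3/4$ [C, S1, P1, P2]. For small data in Coulomb gauge, Machedon and Sterbenz [MS] reached $s>1/2$.

### New results

**Theorem 1.** *Let $s>5/8$ and $r>1/2$. Two solutions of (1) in $\mathcal S^{s,r}$ with the same data are gauge equivalent. They are equal if both satisfy the Coulomb condition $\operatorname{div}A=0$, both satisfy the Lorenz condition $\partial^\mu A_\mu=0$, or both satisfy the temporal condition $A_0=0$.*

**Theorem 2.** *Let $5/8<s<1$ and $1/2<r\le s$. Take data in $H^s\times H^{s-1}\times\mathcal H^r\times H^{r-1}$, with $A(0)$ and $\partial_tA(0)$ divergence free. Then (1) has a Coulomb gauge solution in $\mathcal S^{s,r}$ on an interval depending only on the norm of the data. The solution map is Lipschitz on bounded sets. Moreover $A_0\in C_t\mathcal H^{2s-1/2}$ and $\partial_tA_0\in C_tH^{2s-3/2}$, and $A\in C_tH^r$ if $A(0)\in H^r$.*

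So the threshold for unconditional well-posedness in Coulomb gauge drops from $0.9135$ to $5/8$. This is also below the previous threshold for conditional well-posedness with large data.

In Lorenz gauge, [P2] constructs solutions for $s>3/4$, with $r=2s-1-\varepsilon>1/2$ below the energy norm. Theorem 1 makes that result unconditional in its whole range. I do not know whether Theorem 1 holds for $1/2<s\le5/8$.

### Method

As in [Z, MN, P1], we show that an arbitrary solution lies in a space where a contraction argument works. We use a scale of spaces $Z_\sigma$, $0\le\sigma\le1$, in which a wave of frequency $N$ may deviate from a free wave on the time scale $N^{-\sigma}$. Every solution lies in $Z_1$, and the contraction takes place in $Z_0$.

Our multilinear estimates pay for this deviation in at most two factors and place the others in $L^\infty_tL^2_x$. This allows us to decrease $\sigma$ to $0$. A related combination of energy and modulation bounds appears in [MV].

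Unlike [P1], we use the null form of [KM] and the cancellation between $A_0$ and $A$ discovered in [MS]. We expose that cancellation by one integration by parts in time, as in normal form arguments (see [K]). We then estimate the resulting quadrilinear form by $L^2$ methods, in the spirit of [DFS, COS].

## 2. The equations in Coulomb gauge

We assume throughout that $5/8<s<1$ and $1/2<r\le s$. This loses nothing in Theorem 1. Powers of $2\pi$ are suppressed.

The Sobolev product law says that $H^{s_1}\cdot H^{s_2}\subset H^{-s_0}$ if $s_0+s_1+s_2\ge3/2$ and any two of the $s_i$ have positive sum. The low-frequency part of an element of $\mathcal H^r$ has integrable Fourier transform. A product in $H^s\cdot H^{s-1}$ has locally bounded Fourier transform. Hence
$$\begin{gathered}\mathcal H^{1/2}\cdot H^\alpha\subset H^{\alpha-1}\quad(-\tfrac12<\alpha<\tfrac32),\\ H^s\cdot H^{s-1}\subset H^{2s-5/2},\qquad \Delta^{-1}(H^s\cdot H^{s-1})\subset\mathcal H^{2s-1/2}.\end{gathered}\tag{2}$$

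Let $\psi=D_0\phi$. Let $\mathcal P$ be the projection onto divergence-free fields; its symbol $\mathcal P_\eta$ is the projection onto $\eta^\perp$. If $\operatorname{div}A=0$, then (1) gives
$$\begin{gathered}\partial_t\phi=\psi-iA_0\phi,\qquad \partial_t\psi=(\Delta-m^2)\phi-iA_0\psi+2iA\cdot\nabla\phi-|A|^2\phi,\\ \Delta A_0=J_0,\qquad \Box A=\mathcal PJ.\end{gathered}\tag{3}$$
Conversely, (3) together with $\operatorname{div}A=0$ and $\partial_tJ_0=\operatorname{div}J$ implies (1).

The next lemma shows that the data determine $A_0(0)$, and hence $\psi(0)$.

**Lemma 1.** *For $(\phi_0,\phi_1)\in H^s\times H^{s-1}$, the equation $\Delta B=\operatorname{Im}(\bar\phi_0\phi_1)+|\phi_0|^2B$ has exactly one solution $B\in\mathcal H^{1/2}$. It is a Lipschitz function of $(\phi_0,\phi_1)$ on bounded sets.*

*Proof.* By (2), any solution lies in $\mathcal H^{3/4}\subset L^4+L^\infty$, and so does $B_0=\Delta^{-1}\operatorname{Im}(\bar\phi_0\phi_1)$. Since $\phi_0\in L^2\cap L^{24/7}$, multiplication by $|\phi_0|^2$ maps $L^4+L^\infty$ into $L^{6/5}$. The problem is therefore equivalent to $(\Delta-|\phi_0|^2)B'=|\phi_0|^2B_0$ with $B'=B-B_0\in\dot H^1$. The Lax–Milgram lemma gives all the claims. ∎

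Put $\Lambda=\max(1,|D|)$, where $|D|=\sqrt{-\Delta}$. For $\kappa=\pm$ define
$$u_\kappa=\tfrac12(\Lambda^{1/2}\phi-i\kappa\Lambda^{-1/2}\psi),\qquad a_\kappa=\tfrac12\Lambda^{-1/2}(|D|A-i\kappa\partial_tA).$$
Then $u=(u_+,u_-)\in C_tH^{s-1/2}$ and $a=(a_+,a_-)\in C_tH^{r-1/2}$. To any pairs $u,a$ we associate
$$\phi=\Lambda^{-1/2}(u_++u_-),\quad\psi=i\Lambda^{1/2}(u_+-u_-),\quad A=\Lambda^{1/2}|D|^{-1}(a_++a_-).$$

For functions $z_1,z_2$ carrying signs $\kappa_1,\kappa_2$, put $\omega_i=\kappa_i\Lambda(\xi_i)$. Define $j_0(z_1,z_2)$ and the vector $j(z_1,z_2)$ by
$$(\hat j_0,\hat j)(\eta)=\int_{\xi_1-\xi_2=\eta}\frac{(\omega_1+\omega_2,\ \xi_1+\xi_2)}{2|\omega_1\omega_2|^{1/2}}\,\hat z_1(\xi_1)\overline{\hat z_2(\xi_2)}.$$
For pairs $u,u'$, sum over the signs. Then $J_0=j_0(u,u)$ and $J=j(u,u)+A|\phi|^2$. System (3) becomes $A_0=\Delta^{-1}j_0(u,u)$ together with
$$(\partial_t-i\kappa|D|)a_\kappa=\tfrac{i\kappa}2\Lambda^{-1/2}\mathcal P\big(j(u,u)+A|\phi|^2\big),\tag{4}$$
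$$(\partial_t-i\kappa|D|)u_\kappa=\tfrac{\kappa}{2i}\Lambda^{-1/2}\big(\mathcal L_\kappa u-|A|^2\phi\big)+\mathcal R_\kappa u.\tag{5}$$
Here $\mathcal R_\kappa$ is a bounded Fourier multiplier and $\mathcal L_\kappa u=\kappa\Lambda(A_0\phi)-iA_0\psi+2iA\cdot\nabla\phi$. If $w$ carries the sign $\kappa$ and $\operatorname{div}A=0$, then
$$\langle\Lambda^{-1/2}\mathcal L_\kappa u,w\rangle=2\int\big(A_0\,j_0(u,w)-A\cdot j(u,w)\big)\,dx.\tag{6}$$

## 3. Function spaces and basic estimates

Let $I=[0,T]$ with $T\le1$, and let $0\le\sigma\le1$. Fix
$$\tfrac18<p<\tfrac12,\qquad 0<q<p-\tfrac18,\qquad\text{so that}\quad \tfrac14-2p<-2q.$$
**All constants are independent of $T$ and $\sigma$.** An exponent $b+$ means that the bound holds with $b+\varepsilon$ for every $\varepsilon>0$. The number $\delta>0$ is sufficiently small, depending only on $p$ and $q$.

Frequencies are dyadic numbers $\ge1$, and $P_N$ is the sharp projection onto $N\le\Lambda(\xi)<2N$. We write $\|\cdot\|_2$ for the space-time $L^2$ norm.

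The threshold $5/8$ comes from the exponent $1/4$ in the following inequalities, valid for $K,M\ge1$:
$$\min(K^\sigma,M)\le K^{1/4}M^\sigma,\tag{7a}$$
$$\min\big(M^{1/2}K^{(1+\sigma)/2},M^{3/2}\big)\le K^{1/4}M^{1+\sigma/2},\tag{7b}$$
$$\min\big(K^{1/2+\sigma},M^{3/2}K^{(\sigma-1)/2}\big)\le K^{1/4}M^{1/2+\sigma}.\tag{7c}$$
To prove them, take geometric means with weights $\sigma$, $(1+\sigma)/2$ and $(1+2\sigma)/3$ on the second entries. The resulting exponents of $K$ are $\sigma(1-\sigma)$, $(1-\sigma^2)/4$ and $(1+2\sigma)(1-\sigma)/6$, all at most $1/4$.

### Waves

For a Hilbert-space-valued function $f$ on $\mathbb R$, put
$$[f]=\sup_{h>0}h^{-1/2}\|f(\cdot+h)-f\|_{L^2}.$$
Directly from the definition,
$$[1_If]\lesssim[f]+\|f\|_{L^\infty},\qquad[f\otimes g]\le[f]\|g\|_{L^\infty}+\|f\|_{L^\infty}[g].\tag{8}$$
For $L>0$, let $S_L$ be a standard smooth cutoff in temporal frequency, equal to $1$ on $[-L,L]$ and supported in $[-2L,2L]$. Both $(1-S_L)f$ and $\partial_tS_Lf$ are weighted integrals of differences $f(\cdot-h)-f$, so
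$$\|(1-S_L)f\|_{L^2}+L^{-1}\|\partial_tS_Lf\|_{L^2}\lesssim L^{-1/2}[f].\tag{9}$$

A *wave* of frequency $N$ and sign $\kappa$ is a function $z(t)=e^{i\kappa t|D|}f(t)$ with $f=P_Nf$. We call $f$ its *profile*, let $S_L$ act on $z$ through $f$, and set
$$\|z\|_{(\sigma)}=\|z\|_{L^\infty L^2}+\|z\|_2+N^{-\sigma/2}[f].$$
We say that $z$ is

- a *unit wave* if $\|z\|_{(\sigma)}\lesssim1$;
- *$L$-small* if $\|z\|_2\lesssim L^{-1/2}N^{\sigma/2}$.

If $z$ is a unit wave, so are $S_Lz$, $1_Iz$ and $\bar z$ (the last with the opposite sign). Moreover $z$ is $1$-small, and $(1-S_L)z$ is $L$-small by (9).

Functions on $I$ are always extended by zero. For $u\in C(I;H^p)$ define
$$\|u\|_{Z^p_\sigma}^2=\sum_{N,\kappa}N^{2p}\|P_Nu_\kappa\|_{(\sigma)}^2.$$
For a forcing term $F$ of given frequency and sign, let $\|F\|_{(\sigma)}^*$ be the supremum of $|\int\langle F,w\rangle dt|$ over waves $w$ of that frequency and sign, supported in $I$, with $\|w\|_{(\sigma)}\le1$.

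**Lemma 2.** *Let $z$ be a wave on $I$, with profile $f$, such that $(\partial_t-i\kappa|D|)z=F\in L^1(I;L^2)$. Then*
$$[f]^2\lesssim\|z\|_{L^\infty L^2}^2+\min\big(\|F\|_{L^1L^2}\|z\|_{L^\infty L^2},\ \|F\|^*_{(\sigma)}\|z\|_{(\sigma)}\big),\tag{10}$$
$$\|z\|_{(0)}\lesssim\|z(0)\|_{L^2}+\|F\|^*_{(0)}.\tag{11}$$

*Proof.* The measure $df$ is $1_Ie^{-i\kappa t|D|}F\,dt$ plus the point masses $f(0)$ at $0$ and $-f(T)$ at $T$. By Fubini's theorem,
$$h^{-1}\|f(\cdot+h)-f\|_{L^2}^2=\int\langle df(t),g_h(t)\rangle,\qquad g_h(t)=\frac1h\int_{t-h}^t\big(f(t'+h)-f(t')\big)dt'.$$
The function $g_h$ is the convolution of $f$ with a kernel of $L^1$ norm $2$. With (8), this gives (10). Testing against $1_{[0,t_0]}e^{i\kappa t|D|}g$ gives $\|z\|_{L^\infty L^2}\lesssim\|z(0)\|_{L^2}+\|F\|^*_{(0)}$, and (11) follows. ∎

### Linear and bilinear bounds

We use two known dispersive estimates. The first follows from the Strichartz estimates [GV] and Bernstein's inequality:
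$$\|e^{\pm it|D|}P_Ng\|_{L^2([0,1];L^\infty)}\lesssim N^{1+}\|g\|_{L^2}.\tag{12}$$
The second is the standard bilinear $L^2$ estimate ([FK]; see [S2] for the dyadic form). Let $z_1,z_2$ be waves of frequencies $N_1,N_2$ and any signs, whose profiles have temporal frequencies $O(L)$, with $L\ge1$. Put $n=\min(N_0,N_1,N_2)$. Then
$$\|P_{N_0}(z_1z_2)\|_2\lesssim C_*L\|z_1\|_2\|z_2\|_2,\qquad C_*=\big(n\min(N_1,N_2)\big)^{1/2}.\tag{13}$$

For a measurable symbol $b(\xi_0,\xi_1,\xi_2)$ with $|b|\le1$, and functions $z_i$ of frequencies $N_i$, put
$$\mathcal B=\int_{\mathbb R}\int_{\xi_0+\xi_1+\xi_2=0}b\,\prod_{i=0}^2\hat z_i(t,\xi_i)\,dt.$$
Suppose that, when one specified frequency is frozen, the slices of the support of $b$ have measure at most $\mu$. The Cauchy–Schwarz inequality then gives
$$|\mathcal B|\lesssim\mu^{1/2}\int\prod_i\|z_i(t)\|_{L^2}\,dt.\tag{14}$$
We can always take $\mu\lesssim n^3$.

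**Lemma 3.** *(a) A unit wave $z$ of frequency $N$ satisfies $\|z\|_{L^2(I;L^\infty)}\lesssim N^{1+\sigma/2+}$.*

*(b) If $z_1,z_2$ are unit waves, then*
$$|\mathcal B|\lesssim\min\big(n^{0+}C_*\max(N_1,N_2)^{\sigma/2},\ n^{3/2}\big)\|z_0\|_2.$$

*Proof.* (a) Split $z$ into $S_1z$, the pieces $(S_L-S_{L/2})z$ with $2\le L\le N$, and $(1-S_N)z$. For the last piece use Bernstein's inequality and (9). Each other piece is a superposition of modulated free waves over temporal frequencies $O(L)$. By (12), its norm is at most $N^{1+}L^{1/2}$ times its $L^2$ norm.

(b) The bound $n^{3/2}$ is (14). Let $B(z_1,z_2)$ be the bilinear operator dual to $\mathcal B$. It satisfies (13), as one sees by taking absolute values of space-time Fourier transforms. It also commutes with multiplication by functions of $t$.

Choose a Schwartz function $\zeta$ with $\hat\zeta$ compactly supported and $|\zeta|\ge1$ on $[0,1]$. Put $\zeta_k(t)=\zeta(Lt-k)$. If both profiles have temporal frequencies $O(L)$, then
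$$\|B(z_1,z_2)\|_2^2\le\sum_{k\in\mathbb Z}\|B(\zeta_kz_1,\zeta_kz_2)\|_2^2\lesssim C_*^2L^2\sum_k\|\zeta_kz_1\|_2^2\|\zeta_kz_2\|_2^2\lesssim C_*^2L\|z_1\|_2^2\|z_2\|^2_{L^\infty L^2}.$$
By (14) we may replace $C_*^2L$ by $n^3$ here. In general, write $B(z_1,z_2)$ as
$$B(S_1z_1,S_1z_2)+\sum_{L\ge2}\Big(B\big((S_L-S_{L/2})z_1,S_Lz_2\big)+B\big(S_{L/2}z_1,(S_L-S_{L/2})z_2\big)\Big).$$
In each term, put the $L$-small factor in $L^2$ and the other in $L^\infty L^2$. Since $\sum_L\min(C_*,n^{3/2}L^{-1/2})\lesssim n^{0+}C_*$, the claim follows. ∎

In particular, let $\phi$ or $A$ be built from a unit wave of frequency $N$ on $I$. Its norms in $L^2L^\infty$, $L^\infty L^\infty$ and $L^\infty L^2$ are bounded respectively by
$$N^{(1+\sigma)/2+},\qquad N,\qquad N^{-1/2}.\tag{15}$$
The only exception is that $P_1A$ need not lie in $L^\infty L^2$. When we order factors by frequency, we break ties by counting factors $A$ as lower. With this convention the missing bound is never needed.

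## 4. The Maxwell equations

**Lemma 4.** *Let $y,z_1,z_2$ be unit waves of frequencies $M\ge2$, $N_1$, $N_2$, with $y$ vector valued. Let $n$ and $R$ be the smallest and largest of these frequencies, and put*
$$\mathcal N=\iint\Lambda^{-1/2}\mathcal Py\cdot j(z_1,z_2)\,dx\,dt.$$

*(a) $|\mathcal N|\lesssim M^{-1+}(nR)^{(1+\sigma)/2}$.*

*(b) If $R>16M$, then $|\mathcal N|\lesssim M^{\sigma+}R^{1/4}$.*

*(c) Suppose $R>16M$, and either $z_1,z_2$ have opposite signs or $y=1_{[0,t_0]}e^{\pm it|D|}g$. Then $|\mathcal N|\lesssim M^{0+}R^\sigma$.*

*Proof.* Put $\eta=\xi_1-\xi_2$ and $\tau=\kappa_1|\xi_1|-\kappa_2|\xi_2|$. Written in terms of the profiles, the integrand contains $e^{it\Phi}$ with $\Phi=\tau\pm|\eta|$. The symbol is $\nu=\mathcal P_\eta\xi_1/(|\eta||\omega_1\omega_2|)^{1/2}$. We have $\mathcal P_\eta\xi_1=\mathcal P_\eta\xi_2$ and
$$|\eta|^2|\mathcal P_\eta\xi_1|^2=|\xi_1\times\xi_2|^2\le|\xi_1||\xi_2|\,\big||\eta|^2-\tau^2\big|.\tag{16}$$
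Therefore $|\nu|\lesssim M^{-1}\min(|\Phi|,M)^{1/2}$.

Split the frequency domain into $O(\log M)$ pieces indexed by dyadic $L\le M$. These are $|\Phi|<2$ for $L=1$, then $L\le|\Phi|<2L$ for $1<L<M$, and finally $|\Phi|\ge M$ for $L=M$. On piece $L$ we have $|\nu|\lesssim M^{-1}L^{1/2}$.

For $L\ge2$, the piece vanishes if $S_{L/8}$ is applied to all three waves. It is therefore a sum of three forms in unit waves, each with one $L$-small factor. For $L=1$, we regard $z_1$ as the small factor. Apply Lemma 3(b), with the small factor as $z_0$. If that factor has the lowest frequency, we get $M^{-1+}(nR)^{(1+\sigma)/2}$. Otherwise we get $M^{-1+}nR^\sigma$, which is no larger. This proves (a).

Now let $R>16M$. If a $z_i$ is the small factor, the two bounds of Lemma 3(b) give $M^{0+}\min(R^\sigma,M)$. If $y$ is the small factor, they give
$$M^{-1+\sigma/2+}\min\big(M^{1/2}R^{(1+\sigma)/2},M^{3/2}\big).$$
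So (b) follows from (7a) and (7b).

For (c), only the terms in which $y$ is small need improvement. With opposite signs we have $|\Phi|\ge R$, so we can use $S_{R/8}$ and make $y$ $R$-small. Then the bound is $M^{0+}(MR)^{\sigma/2}$.

If $y$ is a truncated free wave, then $\|(1-S_{L/8})y\|_{L^1L^2}\lesssim L^{-1}$. On piece $L$, with $\xi_2$ frozen, (16) confines $\eta$ to a cylinder of length $O(M)$ and radius $O((ML)^{1/2})$. By (14) with $\mu\lesssim M^2L$, the term is $O(1)$. ∎

### The electric potential

Let $z_1,z_2$ be unit waves on $I$, and let $n\le K$ be their frequencies in increasing order. The symbols of $j_0$ and $j$ are sums of two tensor products, each of size $O((K/n)^{1/2})$. By (14) and Lemma 3(a),
$$\|P_M(j_0,j)\|_{L^\infty L^2}\lesssim M^{3/2},\qquad\|j_0\|_2\lesssim K^{1/2}n^{(1+\sigma)/2+}.\tag{17}$$
The projection $P_M(j_0,j)$ vanishes unless $K\gtrsim M$. If $K>16M$, it also vanishes unless $n\sim K$, and Lemma 3(b) with (7b) gives $\|P_Mj_0\|_2\lesssim M^{1+\sigma/2+}K^{1/4}$.

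Now sum with the weights $(nK)^{-p}$. If $u,u'$ have norm at most $1$ in $Z^p_\sigma$, then $A_0=\Delta^{-1}j_0(u,u')$ satisfies
$$\|P_MA_0\|_{L^\infty L^\infty}\lesssim M\quad(M\ge1),\qquad\|P_MA_0\|_2\lesssim M^{-1+\sigma/2-q}\quad(M\ge2).\tag{18}$$
For $M=1$ we used that $\hat j_0$ is locally bounded and $|\eta|^{-2}$ is locally integrable.

### The magnetic potential

**Proposition 5.** *Let $u,u'\in Z^p_\sigma$ and $a\in Z^q_\sigma$ have norm at most $1$, and put $G=A\phi\overline{\phi'}$. Let $F$ be either $\Lambda^{-1/2}\mathcal Pj(u,u')$ or $\Lambda^{-1/2}\mathcal PG$. Then*
$$\|P_MG\|_{L^1L^2}\lesssim M^{1/2+\sigma-q},\tag{19}$$
$$\|P_MF\|^*_{(\sigma)}\lesssim T^\delta M^{(1-\delta)\sigma-2q}.\tag{20}$$
*If $\sigma=0$, then $\int_0^te^{\pm i(t-t')|D|}F(t')\,dt'$ is bounded in $C(I;H^p)$.*

*Proof.* Let $G_K$ and $F_K$ collect the dyadic blocks that contribute to output frequency $M$ and have largest input frequency $K$. Thus $K\gtrsim M$.

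Put the highest-frequency factor of $G_K$ in $L^\infty L^2$ and the other two in $L^2L^\infty$. Since $p,q<1/2$, (15) gives
$$\|G_K\|_{L^1L^2}\lesssim K^{1/2+\sigma-2p-q+}\lesssim K^{1/2+\sigma-2p}.\tag{21}$$
If $K>16M$, two factors have frequency comparable to $K$. Putting both in $L^\infty L^2$ gives
$$\|G_K\|_{L^2L^1}\lesssim K^{(\sigma-1)/2-2p}.\tag{22}$$
By Bernstein's inequality and (7c), in all cases $\|P_MG_K\|_{L^1L^2}\lesssim M^{1/2+\sigma}K^{1/4-2p}$. Summing in $K$ proves (19).

For both choices of $F$ we claim that
$$\|P_MF_K\|^*_{(\sigma)}\lesssim M^\sigma K^{1/4-2p+}.$$
For the cubic term this was just shown. For the quadratic term, use (17) if $M=1$. If $M\ge2$, use Lemma 4(a) when $K\le16M$, which gives $M^{\sigma-2p+}$, and Lemma 4(b) when $K>16M$. The fixed-time bounds in (15) and (17) also give $\|P_MF_K\|^*_{(\sigma)}\lesssim TK^2$. Take the geometric mean with weight $\delta$ on this last bound, and sum in $K$. This proves (20).

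Finally, let $\sigma=0$ and pair $F_K$ with a truncated free wave of frequency $M$ and $L^2_x$ norm one. The result is $O(K^{-2p+})$. For the quadratic term this follows from (17) and Lemma 4(a),(c). For the cubic term it follows from (21) when $K\le16M$, and from (22) and (12) otherwise. So the frequency $M$ part of the Duhamel integral is $O(M^{-2p+})$ in $C(I;L^2)$. ∎

## 5. The scalar equation

The two terms in (6) must be estimated together, using the equations for the potentials.

**Definition.** A potential $(A_0,A)$ on $I$ is *admissible of size $\alpha$* if $a$ is divergence free, $\|a\|_{Z^q_\sigma}\le\alpha$, and
$$A_0=\Delta^{-1}\sum_lj_0(u^l,\tilde u^l),\qquad(\partial_t-i\kappa|D|)a_\kappa=\tfrac{i\kappa}2\Lambda^{-1/2}\mathcal P\Big(\sum_lj(u^l,\tilde u^l)+G\Big).$$
Here the sums are finite, $\sum_l\|u^l\|_{Z^p_\sigma}\|\tilde u^l\|_{Z^p_\sigma}\le\alpha$, and $\|P_MG\|_{L^1L^2}\le\alpha M^{1/2+\sigma-q}$ for all $M$.

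**Proposition 6.** *Let $z,w$ be unit waves on $I$ of frequencies $N',N$, and put $\gamma=\min(1,N'/N)^{1/2}$. Let $\mathcal T$ be one of the following:*

*(i) $\iint\big(A_0j_0(z,w)-A\cdot j(z,w)\big)$, with $(A_0,A)$ admissible of size $1$;*

*(ii) $\iint(A\cdot A')\,\Lambda^{-1/2}z\,\overline{\Lambda^{-1/2}w}$, with $a,a'$ of norm at most $1$ in $Z^q_\sigma$.*

*Then $|\mathcal T|\lesssim\gamma\,T^\delta N^{(1-\delta)\sigma}$.*

*Proof.* Let $\mathcal T_M$ be the part in which the largest frequency of a potential is $M$. It vanishes unless $\max(N,N')\lesssim M\min(N,N')$. Putting the potentials in $L^\infty L^\infty$ therefore gives $|\mathcal T_M|\lesssim\gamma TM^3$. By taking a geometric mean, it suffices to prove
$$|\mathcal T_M|\lesssim\gamma N^\sigma M^{-q+}\qquad(M\ge2).\tag{23}$$
Put $n=\min(N,N')$. Since $\sigma\le1$,
$$R^{-1}(nR)^{(1+\sigma)/2}\lesssim\gamma N^\sigma\qquad\text{whenever }R\gtrsim N.\tag{24}$$

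For (ii), the two highest of the four frequencies are comparable, say to $R$. Put these two factors in $L^\infty L^2$ and the others in $L^2L^\infty$. The two lowest frequencies are at most $M$, and the lowest is at most $n$. So (15) gives $M^{-q+}R^{-1}(nR)^{(1+\sigma)/2}$, and (24) applies.

For (i) there are three cases.

**Case 1: $M>2^{-10}N$.** All frequencies are $O(M)$. Use Lemma 4(a) for the $A$ term, and (17) and (18) for the $A_0$ term. Both are bounded by $M^{-1-q+}(nM)^{(1+\sigma)/2}$, and (24) applies.

In the other two cases $M\le2^{-10}N$, so $N'\sim N$ and $\gamma\sim1$.

**Case 2: $z$ and $w$ have opposite signs.** Lemma 4(c) handles the $A$ term. The symbol of $j_0$ is $O(M/N)$. By Lemma 3(b) and (18), the $A_0$ term is at most
$$\tfrac MN(MN)^{1/2}N^{\sigma/2}M^{-1+\sigma/2-q+}\lesssim N^\sigma M^{-q+}.$$

**Case 3: $z$ and $w$ have the same sign.** Denote their frequency variables by $\xi_3,\xi_4$, and put
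$$\eta=\xi_4-\xi_3,\quad\tau=\omega_4-\omega_3,\quad\theta^2=1-\frac{\tau^2}{|\eta|^2},\quad v_k=\kappa_k\frac{\xi_k}{|\xi_k|},\quad V=\frac{\xi_3+\xi_4}{\omega_3+\omega_4},\quad W=\mathcal P_\eta V.$$
With the bounded symbol $\beta=(\omega_3+\omega_4)/(2|\omega_3\omega_4|^{1/2})$,
$$\mathcal T_M=\int\!\!\int_{M\le|\eta|<2M}\beta\,\big(\hat A_0-W\cdot\hat A\big)(t,\eta)\,\hat z(t,\xi_3)\overline{\hat w(t,\xi_4)}\,d\xi_3d\xi_4\,dt.$$

*Geometry.* The vector $V$ is a convex combination of $v_3$ and $v_4$. Direct computation gives
$$V\cdot\eta=\tau,\qquad|\eta|^2\theta^2=\omega_3\omega_4|v_3-v_4|^2=(\omega_3+\omega_4)^2(1-|V|^2).$$
Consequently, for $k=3,4$,
$$|W|^2=\theta^2\Big(1-\frac{|\eta|^2}{(\omega_3+\omega_4)^2}\Big),\qquad|V-v_k|\lesssim\frac{\theta M}N,\qquad|\eta|-|\tau|\ge\frac{M\theta^2}2.\tag{25}$$

Split the domain into $\Omega_1=\{M\theta^2<2\}$ and $\Omega_L=\{L\le M\theta^2<2L\}$ for dyadic $2\le L\le M$. It suffices to prove (23) on each piece. By (25), $|\mathcal P_\eta v_k|\lesssim\theta$. So on $\Omega_L$, when $\xi_3$ or $\xi_4$ is frozen,
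$$\eta\text{ lies in a box of dimensions }O(M)\times O(\sqrt{ML})\times O(\sqrt{ML}).\tag{26}$$
In particular, (14) holds with $\mu\lesssim M^2L$.

*Terms with a small factor.* Suppose one scalar factor is $L$-small and the other is a unit wave. By (14) and (18), the $A_0$ term on $\Omega_L$ is at most
$$ML^{1/2}\cdot M^{-1+\sigma/2-q}\cdot L^{-1/2}N^{\sigma/2}\lesssim N^\sigma M^{-q}.$$
Since $\hat A=|\eta|^{-1/2}(\hat a_++\hat a_-)$, the $A$ term is a form in $a$ with symbol $O(M^{-1}L^{1/2})$. By Lemma 3(b), it is at most
$$M^{-1}L^{1/2}\cdot L^{-1/2}N^{\sigma/2}\cdot M^{1-q+}N^{\sigma/2}=N^\sigma M^{-q+}.\tag{27}$$
This settles $L=1$. For $L\ge2$, it allows us to replace $z,w$ by $z_3=S_Lz$ and $z_4=S_Lw$.

*Integration by parts.* In terms of profiles, the term containing $a_\kappa$ has the phase $e^{it(\kappa|\eta|-\tau)}$. By (25), $|\kappa|\eta|-\tau|\ge L/2$. Integrate by parts in $t$ over $\mathbb R$, which gains a factor $L^{-1}$. Three kinds of terms appear.

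1. The derivative falls on the profile of $z_3$ or $z_4$. By (9), $L^{-1}$ times this derivative is the profile of an $L$-small wave. So (27) applies.

2. The derivative falls on the profile of $a_\kappa$ and produces $G$ or the point masses at $t=0,T$. The symbol is $O(M^{-1}L^{-1/2})$. By (14), these terms are bounded by
$$\|P_Ma\|_{L^\infty L^2}+M^{-1/2}\|P_MG\|_{L^1L^2}\lesssim M^{\sigma-q}.$$

3. The derivative falls on the profile of $a_\kappa$ and produces $j=\sum_lj(u^l,\tilde u^l)$. The effect is to replace $\hat A$ by
$$-\sum_{\kappa=\pm}\frac{\kappa\,\mathcal P_\eta\hat j}{2|\eta|(\kappa|\eta|-\tau)}=-\frac{\mathcal P_\eta\hat j}{|\eta|^2\theta^2}.$$

Combine the terms of the third kind with $\hat A_0=-|\eta|^{-2}\hat j_0$, and decompose $u^l,\tilde u^l$ dyadically. We obtain, with weights $(N_1N_2)^{-p}$, the forms
$$\mathcal Q=\int\!\!\int_{\Omega_L}\frac{\beta}{|\eta|^2}\Big(\widehat{j_0(z_1,z_2)}-\frac{W}{\theta^2}\cdot\widehat{j(z_1,z_2)}\Big)(t,\eta)\,\hat z_3(t,\xi_3)\overline{\hat z_4(t,\xi_4)}.$$
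Here $z_1,z_2$ are unit waves on $I$ of frequencies $N_1,N_2$, and $K=\max(N_1,N_2)\gtrsim M$. Lemma 7 below shows that
$$|\mathcal Q|\lesssim M^{0+}\min\big(\max(K,N)^\sigma,M\big).$$

If $K\le16M$, this is at most $M^{0+}N^\sigma$, and the weights sum to $O(M^{-p})$. If $K>16M$, then $N_1\sim N_2$, and (7a) gives $|\mathcal Q|\lesssim M^{0+}N^\sigma K^{1/4}$. Since $\sum_{K>16M}K^{1/4-2p}\lesssim M^{-q}$, we obtain (23). ∎

## 6. The quadrilinear estimate

**Lemma 7.** *In the setting of Case 3, with $2\le L\le M$ and $R=\max(K,N)$,*
$$|\mathcal Q|\lesssim M^{0+}\min(R^\sigma,M).$$

*Proof.* On $\Omega_L$ we have $\theta\sim\theta_0:=(L/M)^{1/2}$ and $|W|\le\theta$. By (14) and (17),
$$|\mathcal Q|\lesssim M^{-2}\theta_0^{-1}\cdot ML^{1/2}\cdot M^{3/2}=M.$$

For the other bound, write $\mathcal Q$ as an integral of the four profiles over $\xi_1-\xi_2=\eta=\xi_4-\xi_3$. The phase is $e^{it\Psi}$, and the symbol is $O\big(M^{-2}(N_1N_2)^{-1/2}|\Gamma|\big)$, where
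$$\Psi=\kappa_1|\xi_1|-\kappa_2|\xi_2|+\kappa_3|\xi_3|-\kappa_4|\xi_4|,\qquad\Gamma=\omega_1+\omega_2-\theta^{-2}W\cdot(\xi_1+\xi_2).$$
Put $v_i=\kappa_i\xi_i/|\xi_i|$ for $i=1,2$ as well.

**Step 1: level sets of the phase.** Consider a pair $(i,k)\in\{1,2\}\times\{3,4\}$. Call it *elliptic* if $|\xi_i|$ and $|\xi_k|$ enter $\Psi$ with the same sign. Since $\kappa_3=\kappa_4$, each $i$ has exactly one elliptic partner. If $\kappa_1=\kappa_2$, the partners of $1$ and $2$ are different.

Freeze the two frequencies outside the pair and let $\eta$ vary. Then $\rho=|\xi_i|$ and $\rho'=|\xi_k|$ are the distances from $\eta$ to two fixed points, and $\nabla_\eta\Psi=v_i-v_k$. For $c\in\mathbb R$ and $\ell\ge1$, let $E$ be the set of $\eta$ in the domain of integration with $|\Psi-c|\le2\ell$. We claim that
$$\int_E|v_i-v_k|\,d\eta\lesssim M^2\theta_0\ell,\tag{28}$$
$$|E|\lesssim M\min(N_i,N)\,\ell\quad\text{if the pair is elliptic or }N_i\le2^{-6}N.\tag{29}$$

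To prove (28), restrict to a line. There $\rho^2$ is quadratic and $\rho^2-\rho'^2$ is affine. The equation $\rho\pm\rho'=y$ implies $4y^2\rho^2=(y^2+\rho^2-\rho'^2)^2$, which is a nontrivial quadratic equation for all but two values of $y$. So $\Psi$ takes almost every value at most twice on the line. Hence the absolute value of its derivative along the line has integral $O(\ell)$ over $E$. Apply this along the three axes of the box (26), whose faces have area $O(M^2\theta_0)$.

To prove (29), let $d$ be the distance between the two fixed points. Suppose first that $d\ge\max(N_i,N)/100$. In bipolar coordinates, $d\eta=d^{-1}\rho\rho'\,d\rho\,d\rho'\,d\varphi$, and $\rho\rho'/d\lesssim\min(N_i,N)$. The variable $\rho$ ranges over an interval of length $O(M)$. For fixed $\rho$, the variable $\rho'$ ranges over an interval of length $O(\ell)$. This gives (29).

Now suppose $d<\max(N_i,N)/100$ and $E\ne\emptyset$. Since $|\rho-\rho'|\le d$, we have $N_i>2^{-6}N$, so the pair is elliptic. The unit vectors from the two fixed points to $\eta$ are nearly parallel, so $|\nabla\Psi|\ge1$. Then (28) gives $|E|\lesssim M^2\ell$, which implies (29).

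**Step 2: Cauchy–Schwarz.** Split the indices into two pairs $(1,k_1)$ and $(2,k_2)$. Suppose that we have weights $b_1,b_2\ge0$ with
$$|\Gamma|\lesssim(N_1b_1)^{1/2}(N_2b_2)^{1/2}.\tag{30}$$
Let $\mu_i(\ell)$ be the supremum of $\int_Eb_i\,d\eta$ for the pair $(i,k_i)$, taken over $c$ and the frozen frequencies.

Let $H_i(t,\xi_i,\xi_{k_i})$ be the product of the Fourier transforms of the two profiles in that pair, conjugated as in $\mathcal Q$. By (8), $\|H_i\|_2\lesssim1$ and $[H_i]\lesssim R^{\sigma/2}$. Decompose $H_i=\sum_\ell H_{i,\ell}$, where $H_{i,1}=S_1H_i$ and $H_{i,\ell}=(S_\ell-S_{\ell/2})H_i$ for dyadic $\ell\ge2$. By (9), $\|H_{i,\ell}\|_2\lesssim\ell^{-1/2}R^{\sigma/2}$.

Apply Plancherel's theorem in $t$. The temporal frequencies of $H_{1,\ell_1}$ and $H_{2,\ell_2}$ satisfy $\lambda_1+\lambda_2+\Psi=0$ and $|\lambda_i|\le2\ell_i$. Now use Cauchy–Schwarz, attaching $b_2$ to $H_1$ and $b_1$ to $H_2$. In the integral containing $H_1$, freeze $(\lambda_1,\xi_1,\xi_{k_1})$. Then $|\Psi+\lambda_1|\le2\ell_2$, so the $\eta$ integral is at most $\mu_2(\ell_2)$. The other integral is symmetric. Therefore
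$$|\mathcal Q|\lesssim M^{-2}\Sigma_1\Sigma_2,\qquad\Sigma_i=\sum_\ell\mu_i(\ell)^{1/2}\|H_{i,\ell}\|_2.\tag{31}$$
By leaving $H_i$ undecomposed, we may also replace $\Sigma_i$ by $\mu_i(\infty)^{1/2}\|H_i\|_2$.

Consider in particular the weights
$$b_i=\frac{|v_i-v_{k_i}|}{\theta_0}+\frac M{\min(N_i,N)}.\tag{32}$$
If (29) applies to the pair, then (28) and (29) give $\mu_i(\ell)\lesssim M^2\ell$. Also $b_i\lesssim M$, so $\mu_i(\ell)\lesssim M^4$. Hence
$$\Sigma_i\lesssim M^{1+}R^{\sigma/2}.\tag{33}$$

**Step 3: the case $K\le16M$ or $\kappa_1=\kappa_2$.** Here we can choose the pairs so that (29) applies to both. Also $|\omega_1-\omega_2|\lesssim M$.

Since $W\perp\eta$, we have $W\cdot\xi_1=W\cdot\xi_2$. Moreover $\xi_i=\omega_iv_i+O(1)$ and $\theta^{-1}\le M^{1/2}$. Thus, for each $i=1,2$,
$$\Gamma=2\omega_i\big(1-\theta^{-2}W\cdot v_i\big)+O(M).$$
By (25) and the identity $W\cdot V=|W|^2$,
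$$1-\frac{W\cdot v_i}{\theta^2}=\frac{W\cdot(V-v_i)}{\theta^2}+O\Big(\frac{M^2}{N^2}\Big)=O\Big(\frac{|v_i-v_{k_i}|}{\theta}+\frac MN\Big).$$
This is the cancellation between the electric and magnetic terms. It gives $|\Gamma|\lesssim N_ib_i$ for both $i$, with the weights (32). So (30) holds, and (31) and (33) give $|\mathcal Q|\lesssim M^{0+}R^\sigma$.

**Step 4: the case $K>16M$ and $\kappa_1\ne\kappa_2$.** Now $N_1\sim N_2\sim K$ and $|\Psi|\ge2K-4M$. The profiles of $z_3,z_4$ have temporal frequencies at most $2M$. So $\mathcal Q$ vanishes if $S_{K/4}$ is applied to both $z_1$ and $z_2$. We may therefore assume that one of these two unit waves is $K$-small. The two possibilities are treated alike, so let it be $z_1$.

Pair the index $2$ with its elliptic partner. Since $|\Gamma|\lesssim K/\theta_0$, (30) holds with $b_1=K/L$ and $b_2=M/K$. This $b_2$ is at most the weight (32), so (33) holds for $\Sigma_2$. By (26), $\mu_1(\infty)\lesssim M^2K$. Also $\|H_1\|_2\lesssim K^{(\sigma-1)/2}$. Thus $\mu_1(\infty)^{1/2}\|H_1\|_2\lesssim MK^{\sigma/2}$, and (31) completes the proof. ∎

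## 7. Proofs of the theorems

We first sum Proposition 6 over frequencies. If $0<p'<1/2$, then $(N/N')^{p'}\gamma$ decays geometrically in $|\log(N/N')|$. Let $F$ be the right side of (5), for an admissible potential of size $\alpha$. By (6) and Schur's test,
$$\Big(\sum_NN^{2p'-2(1-\delta)\sigma}\big(\|P_NF\|^*_{(\sigma)}\big)^2\Big)^{1/2}\lesssim_{p'}T^\delta(1+\alpha)^2\|u\|_{Z^{p'}_\sigma}.\tag{34}$$
More precisely, the $\mathcal L_\kappa$ term contributes a factor $\alpha$, and the cubic term contributes the product of the $Z^q_\sigma$ norms of its two potentials.

### 7.1. Contraction at $\sigma=0$

Let $Z$ be the real Banach space of $(u,a)\in Z^p_0\times Z^q_0$ with $a$ divergence free and $a_-=\bar a_+$. Fix initial values in $H^p\times H^q$ satisfying the same two conditions. For $(u,a)\in Z$, define $(u^\sharp,a^\sharp)$ with these initial values as follows.

1. Let $a^\sharp$ solve (4), with the right side computed from $(u,a)$.
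2. Put $A_0=\Delta^{-1}j_0(u,u)$. Let $u^\sharp$ solve (5), with the right side computed from $u$ and $(A_0,A^\sharp)$.

Suppose that $(u,a)$ and the initial values have norm at most $\varrho$. By (11) and Proposition 5, the potential $(A_0,A^\sharp)$ is admissible of size $C_\varrho$. Then (11), (20) and (34) give
$$\|(u^\sharp,a^\sharp)\|_Z\le C\|(u,a)(0)\|_{H^p\times H^q}+C_\varrho T^\delta,$$
where $(u,a)(0)$ denotes the prescribed initial values.

For a second input $(u',a')$, write $j(u,u)-j(u',u')=j(u-u',u)+j(u',u-u')$. Expand $j_0$ and the cubic terms in the same way. The difference of the two potentials $(A_0,A^\sharp)$ is then admissible of size $C_\varrho\|(u-u',a-a')\|_Z$. Hence the map has Lipschitz constant $C_\varrho T^\delta$.

For $\varrho$ large and $T$ small in terms of $\varrho$, there is therefore exactly one solution of (4)–(5) in the ball of radius $\varrho$ in $Z$. The same estimates show that it is a Lipschitz function of the initial values.

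### 7.2. Theorem 1 in Coulomb gauge

Choose $1/8<p<s-1/2$ and $0<q<\min(p-1/8,\,r-1/2)$. Take any Coulomb solution in $\mathcal S^{s,r}$, restrict it to $I=[0,T]$, and put
$$Y(\sigma)=\|u\|_{Z^p_\sigma}+\|a\|_{Z^q_\sigma}.$$
Let $Y_\infty$ be the same quantity with $\|\cdot\|_{L^\infty L^2}$ in place of $\|\cdot\|_{(\sigma)}$. It is bounded uniformly for small $T$.

By (2), the right sides of (4) and (5) lie in $C_tH^{r-3/2}$ and $C_tH^{s-3/2}$ respectively. That is, they lose one derivative. The first bound in (10) then shows that $Y(1)$ is also bounded uniformly for small $T$.

Suppose $Y(\sigma)<\infty$. By (19), the potential of the solution is admissible of size $C(1+Y(\sigma))^3$. Apply the second bound in (10) to each dyadic piece, multiply by $N^{-(1-\delta)\sigma}$, and sum with the Sobolev weights. Using (20), (34) and Cauchy–Schwarz, we get
$$Y\big((1-\delta)\sigma\big)^2\le C_0Y_\infty^2+C_0T^\delta\big(1+Y(\sigma)\big)^5,$$
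with $C_0$ independent of $\sigma$ and $T$.

Choose $\varrho$, independent of $T$, with $\varrho\ge Y(1)$ and $\varrho^2\ge2C_0Y_\infty^2$. Then take $T$ so small that $C_0T^\delta(1+\varrho)^5\le\varrho^2/2$. By induction, $Y((1-\delta)^k)\le\varrho$ for all $k$. Monotone convergence gives $Y(0)\le\varrho$.

Two solutions with the same data have the same $(u,a)(0)$, by Lemma 1. For all small $T$, both lie in a fixed ball of $Z$. By §7.1 they agree near $t=0$. The set of $t$ such that they agree on $[0,t]$ is closed, and the argument can be restarted at any such $t$. So they agree on the whole interval.

### 7.3. Theorem 1 in the other gauges

Take any solution in $\mathcal S^{s,r}$. Let $\chi_0(x)$ be the smooth function with $\chi_0(0)=0$ and $\nabla\chi_0=(1-\mathcal P)P_1A(0)$. Since $A-P_1A(0)\in C_tH^r$, we can define
$$\chi=\chi_0+\Delta^{-1}\operatorname{div}\big(A-P_1A(0)\big).$$
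Then $\chi-\chi_0\in C_t\mathcal H^{r+1}\subset C_tL^\infty$, and $\partial_\mu\chi\in C_t\mathcal H^r\subset C_t(L^3+L^\infty)$. So multiplication by $e^{\pm i\chi(t)}$ is bounded on $H^1$ and depends continuously on $t$. By duality and interpolation, the same holds on $H^\alpha$ for $|\alpha|\le1$.

It follows that $(e^{i\chi}\phi,\ A_\mu-\partial_\mu\chi)$ lies in $\mathcal S^{s,r}$. It satisfies the Coulomb condition, and its data depend only on the original data.

It also solves (1). This is clear for smooth gauge functions. In general, approximate $\chi$ locally by smooth functions in $C_tH^{r+1}\cap C^1_tH^r$. As $r+1>3/2$, the exponentials converge in the same space, and (2) lets us pass to the limit.

Now take two solutions with the same data, with gauge functions $\chi$ and $\tilde\chi$. By §7.2, their Coulomb representatives coincide. Thus, with $h=\chi-\tilde\chi$,
$$\tilde\phi=e^{ih}\phi,\qquad\tilde A_\mu=A_\mu-\partial_\mu h,\qquad h(0)=\partial_th(0)=0.$$
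In Lorenz gauge $\Box h=0$, and in temporal gauge $\partial_th=0$. In both cases $h=0$. ∎

### 7.4. Theorem 2

Take $p=s-1/2$ and $0<q<\min(p-1/8,\,r-1/2)$. Define $\psi(0)=\partial_t\phi(0)+iB\phi(0)$, with $B$ from Lemma 1. Then §7.1 gives a solution of (3) with $\operatorname{div}A=0$. Since $A_0(0)=B$, it has the prescribed data.

The last assertion of Proposition 5 gives $a\in C_tH^{r-1/2}$. By (2), $A_0\in C_t\mathcal H^{2s-1/2}$ and $\partial_t\phi\in C_tH^{s-1}$. So the solution lies in $\mathcal S^{s,r}$. All these bounds are multilinear, so the dependence on the data is Lipschitz in these norms. If $A(0)\in H^r$, integrating $\partial_tA$ in time controls the low frequencies and gives $A\in C_tH^r$.

It remains to prove $\partial_tJ_0=\operatorname{div}J$. Fix $p'$ with $\max(p,(1-q)/2)<p'<1/2$, and put $s'=p'+1/2$.

Assume first that $u(0)\in H^{p'}$. With the potential fixed, (5) is linear in $u$. By (34), it is solved by contraction in both $Z^p_0$ and $Z^{p'}_0$, on an interval depending only on the size of the potential. We take $T$ this small from the start. Then $(\phi,\psi)\in C_t(H^{s'}\times H^{s'-1})$.

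Let a subscript $\varepsilon$ denote mollification in $x$. From (3),
$$\begin{aligned}\partial_t\operatorname{Im}(\bar\phi_\varepsilon\psi_\varepsilon)={}&\operatorname{div}\operatorname{Im}(\bar\phi_\varepsilon\nabla\phi_\varepsilon)\\&+\operatorname{Im}\Big(i(A_0\bar\phi)_\varepsilon\psi_\varepsilon+\bar\phi_\varepsilon\big(-iA_0\psi+2iA\cdot\nabla\phi-|A|^2\phi\big)_\varepsilon\Big).\end{aligned}$$
Since $2p'+q>1$, multiplication by $A_\mu$ maps $H^{s'}$ into $H^{1-s'}$ and $H^{s'-1}$ into $H^{-s'}$. Every product on the second line therefore pairs dual Sobolev spaces, and we may let $\varepsilon\to0$. The $A_0$ terms cancel, and $|A|^2|\phi|^2$ is real. So the second line tends to $A\cdot\nabla|\phi|^2=\operatorname{div}(A|\phi|^2)$. This proves $\partial_tJ_0=\operatorname{div}J$.

For general data, approximate $u(0)$ in $H^p$ by elements of $H^{p'}$. By Lipschitz dependence and (2), the currents converge in $C_tH^{2s-5/2}$, so the identity persists. Thus (1) holds, and $\partial_tA_0=\Delta^{-1}\operatorname{div}J\in C_tH^{2s-3/2}$. ∎
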